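\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\W{\mathcal{W}}
\def\T{\mathcal{T}}
\def\one{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[How to take turns]{How to take turns so that the worst-off player does best}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to an additive $o(1)$, the best egalitarian welfare of a picking sequence in the model of Bouveret and Lang, where a fixed number $k$ of players with independent random rankings and Borda scores divide $m$ items. The optimum falls short of the average score under round robin by a constant $c_k=k^2/24+O(k)$, given by a variational problem. For two players the optimum is
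\[ \frac{m^2}{3}+\frac m6+\sqrt{\frac{m}{18\pi}}-\frac{7}{24}+o(1), \]
and every optimal order agrees in all but $o(m)$ turns with the following one: alternate, with a single repeated pick when a quarter of the items remain. The Thue--Morse order loses at least a constant times $\sqrt m$. We also find the optimum for two strategic players, where the constant term depends on the parity of $m$.
\end{abstract}

\maketitle

\section{Introduction}

Two players A and B rank twelve items from $1$ (worst) to $12$ (best), independently and uniformly at random. They then divide the items by the following rule: \emph{on your turn, take your favorite remaining item and score its rank}. Here are the expected scores for three orders of play.
\[
\begin{array}{lccc}
 & & \text{A} & \text{B}\\
\text{alternation} & \mathrm{ABABABABABAB} & 52.000 & 48.644\\
\text{Thue--Morse} & \mathrm{ABBABAABBAAB} & 50.475 & 50.034\\
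\text{one repeat} & \mathrm{ABABABABBABA} & 50.268 & 50.273
\end{array}
\]
The third order treats the worse-off player best. We will see that a single repeat is essentially the right answer for long games, and we will find out what fairness costs for any number of players.

Fix $k\ge2$ players and let there be $m$ items, with rankings and scores as above. We number the turns backward, so that \emph{turn $t$ is the turn on which $t$ items remain}. An \emph{order} $\sigma$ assigns a player $\sigma_t\in\{1,\ldots,k\}$ to each turn. Write $u_i(\sigma)$ for the expected score of player $i$. The egalitarian problem of Bouveret and Lang \cite{BL} asks for
\[ E_k(m):=\max_\sigma\,\min_i\, u_i(\sigma) \]
and for the orders that attain it. Our benchmark is $R_k(m)$, the average of the $k$ expected scores under \emph{round robin}, in which the players move in a fixed cyclic order. It is given exactly by \eqref{e.R} below. For example \cite{KNW},
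\[ R_2(m)=\frac{m+1}{6}\left(2m-1+4^{-j}\binom{2j}{j}\right),\qquad j=\lceil m/2\rceil. \]
Round robin itself is unfair: the expected scores differ by amounts of order $m$.

To describe better orders, let $H$ be the hyperplane of vectors in $\R^k$ with coordinate sum $\binom k2$. Let $\T$ be the set of points of $H$ whose coordinates differ from one another by multiples of $k$. A \emph{phase} is an integer point $w\in H$ whose coordinates are distinct modulo $k$, and $\W$ is the set of phases. A phase encodes a stretch of cyclic play in which the $n$th turn of player $i$, counted from the end of the game, is turn $kn-w_i$.

\begin{definition}
A \emph{schedule} is a step function $w:(0,1]\to\W$ with finitely many steps. Its running average and its \emph{cost} are
\[ \bar w(r)=\frac1r\int_0^r w(s)\,ds,\qquad J(w)=\int_0^1|w(r)-\bar w(r)|^2\,\frac{dr}{r^k}, \]
where $|\cdot|$ is the Euclidean norm. The schedule is \emph{fair} if $\bar w(1)\in\T$. Let $J_k$ be the infimum of the costs of fair schedules.
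\end{definition}

One should read a schedule as the instruction to use phase $w(r)$ when $r^km$ items remain.

\begin{theorem}\label{t.main}
For each $k\ge2$, as $m\to\infty$,
\[ E_k(m)=R_k(m)-c_k+o(1),\qquad\text{where}\quad c_k=\frac{J_k}{2k^2}-\frac{k-1}{24k}. \]
\end{theorem}

The proof occupies \S\ref{s.proof}. In \S\ref{s.const} we show that $c_k=k^2/24+O(k)$ and $c_2=1/8$, and we describe the optimal orders for two players. Thus two players, each expecting about $m^2/3$ points, can be made equal at a price of one eighth of a point each, and no less. In \S\ref{s.tm} we show that the Thue--Morse and snake orders pay an unbounded price, and in \S\ref{s.strategic} we treat strategic play.

\subsection*{Related work}
Bouveret and Lang \cite{BL} posed both the egalitarian problem and the utilitarian problem of maximizing $\sum_iu_i$, and computed optimal orders for up to twelve items. Kalinowski, Narodytska and Walsh \cite{KNW} found the recursion \eqref{e.rec} and proved that alternation solves the utilitarian problem for two players. They also proved that any order made of rounds, in which everyone picks once, gives each player $m^2/(k+1)+O(m)$ points, and that no order has a higher average up to the same error. To our knowledge, the resulting estimate $E_k(m)=m^2/(k+1)+O(m)$ was the best available. It does not distinguish among such orders.

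The Thue--Morse order was recommended by Brams and Taylor \cite{BT}, and Levine and Stange \cite{LS} asked for a quantitative account of its fairness. Keith and Grindatti \cite{KG} studied the advantage of the first player and found that this order, though fairer than alternation, is usually not optimal. Diaz \cite{D} analyzes it when all players have the same values, and Celine, Suksompong and Yuen \cite{CSY} compare orders by worst-case guarantees.

Our results are asymptotic. They do not identify the exact maximizer for each $m$, or decide the conjecture of \cite{BL} that finding it is NP-hard in general. We have a closed form for $c_k$ only when $k=2$.

\section{Proof of Theorem~\ref{t.main}}\label{s.proof}

Put $\rho_s=s/(s+1)$. Given an order, set $v_i(0)=0$ and
\begin{equation}\label{e.rec}
v_i(t)=\begin{cases}\rho_t\,(1+v_i(t-1))&\text{if }\sigma_t=i,\\ v_i(t-1)&\text{otherwise.}\end{cases}
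\end{equation}
Then $u_i=(m+1)v_i(m)$. This restates \cite[Lemma~1]{KNW}, which says that adding a new first turn $t$ adds $t$ to the expected score of the player who takes it, and multiplies every other expected score by $(t+1)/t$. Throughout, $k$ is fixed, $R=R_k(m)$, and $r_t=(t/m)^{1/k}$.

\subsection*{An exact identity}
For real $s$, define $x(s)=0$ if $s\le0$ and $x(s)=\rho_s(1+x(s-k))$ if $s>0$. This function is continuous and strictly increasing on $[0,\infty)$. Under round robin $v_{\sigma_t}(t)=x(t)$, so
\begin{equation}\label{e.R}
R=(m+1)\bar x,\qquad \bar x:=\frac1k\sum_{j=0}^{k-1}x(m-j).
\end{equation}
For $s>-k$ let
\[ \xi(s)=(k+1)x(s)-s,\qquad \mu(s)=\frac{\Gamma(1+(s+1)/k)}{\Gamma(1+s/k)}. \]
The function $\mu$ is increasing, with $\mu(s)\sim(s/k)^{1/k}$ and $s\mu'(s)/\mu(s)\to1/k$. For $s>0$ we have $\xi(s)=\rho_s\xi(s-k)$ and $\mu(s-k)=\rho_s\mu(s)$. Hence $\mu\xi$ has period $k$. On $(-k,0]$ it equals $-s\mu(s)$, which extends smoothly to $[-k,0]$ and vanishes at both ends. So $\mu\xi$ is bounded and Lipschitz, and both $\xi(s)$ and $\xi'(s)$ tend to $0$ as $s\to\infty$. (Derivatives are taken off a discrete set.)

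Define a convex function $f$ on $[0,\infty)$ by $f(0)=0$ and $f'(x(s))=\mu(s)$ for $s\ge0$. The estimates above give
\begin{equation}\label{e.f}
f'(v)\sim\mu((k+1)v),\qquad vf''(v)\sim f'(v)/k\qquad(v\to\infty).
\end{equation}
We measure the departure of turn $t$ from round robin by
\[ e_t:=(k+1)v_{\sigma_t}(t-1)-t+k. \]

\begin{lemma}\label{l.id}
There are functions $\ell_t\ge0$, not depending on $m$, such that every order satisfies
\begin{equation}\label{e.id}
\sum_{i=1}^kf(v_i(m))=\sum_{j=0}^{k-1}f(x(m-j))-\sum_{t=1}^m\ell_t(e_t).
\end{equation}
The function $\ell_t$ vanishes at $\xi(t-k)$ and increases strictly as its argument moves away from this point. If $t\to\infty$ and $e/t\to0$, then
\[ \ell_t(e)=(1+o(1))\frac{\mu(t)}{2kt^2}\,(e-\xi(t-k))^2. \]
\end{lemma}

\begin{proof}
Turn $t$ increases $\sum_if(v_i)$ by $g_t(v)=f(\rho_t(1+v))-f(v)$, where $v=v_{\sigma_t}(t-1)$. Write an arbitrary $v\ge0$ as $x(s-k)$ with $s\ge k$. Then $f'(v)=\mu(s-k)=\rho_sf'(x(s))$, so
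\[ g_t'(v)=\rho_tf'(\rho_t(1+v))-\rho_sf'(\rho_s(1+v)). \]
This has the sign of $t-s$. Hence $g_t$ increases up to $v=x(t-k)$ and decreases after it. With $e=(k+1)v-t+k$, put $\ell_t(e)=g_t(x(t-k))-g_t(v)$. Since $g_t(x(t-k))=f(x(t))-f(x(t-k))$, summing over $t$ gives \eqref{e.id}.

If $e=o(t)$, then $s\sim t$. By \eqref{e.f}, the derivative of $\rho\mapsto\rho f'(\rho(1+v))$ between $\rho_s$ and $\rho_t$ is $(1+1/k+o(1))\mu(t)$. Moreover $\rho_t-\rho_s=(t-s)/((t+1)(s+1))$ and $s-t=(k+1+o(1))(v-x(t-k))$. Therefore
\[ g_t'(v)=-(1+o(1))\frac{(k+1)^2\mu(t)}{kt^2}\,(v-x(t-k)), \]
and integrating gives the last assertion.
\end{proof}

Define the \emph{loss} of an order by
\[ L:=\frac{m}{k\mu(m)}\sum_{t=1}^m\ell_t(e_t). \]
For fixed $\delta>0$, a turn $t\ge\delta m$ with $e_t=o(m)$ contributes
\begin{equation}\label{e.loss}
\frac{1+o(1)}{2k^2m}\;r_t^{1-2k}\,(e_t+o(1))^2
\end{equation}
to $L$. Write $\bar u$ for the average of $u_1,\ldots,u_k$, and put $\kappa=(k-1)/(24k)$.

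\begin{lemma}\label{l.mean}
For any sequence of orders with $m\to\infty$, the following hold.
\begin{itemize}
\item[(a)] $\bar u\le R+\kappa-(1+o(1))L+o(1)$.
\item[(b)] If $\bar u\ge R-O(1)$, then $L=O(1)$ and $v_i(m)=\bar x+O(1)$ for all $i$.
\item[(c)] If $L=O(1)$ and $v_i(m)=\bar x+O(1)$ for all $i$, then
\[ \bar u=R+\kappa-L-\frac{k+1}{2k^2}\sum_i(v_i(m)-\bar x)^2+o(1). \]
\end{itemize}
\end{lemma}

\begin{proof}
The function
\[ B(v)=\frac{m}{k\mu(m)}\big(f(v)-f(\bar x)-f'(\bar x)(v-\bar x)\big) \]
is convex and nonnegative. By \eqref{e.f}, it equals $(1+o(1))\frac{k+1}{2k^2}(v-\bar x)^2$ when $v-\bar x=o(m)$. The numbers $x(m-j)-\bar x$ sum to zero and equal $(\frac{k-1}2-j)/(k+1)+o(1)$, so $\sum_jB(x(m-j))=\kappa+o(1)$. Thus \eqref{e.id} becomes
\[ \frac{mf'(\bar x)}{(m+1)\mu(m)}\,(\bar u-R)+\sum_iB(v_i(m))+L=\kappa+o(1). \]
The coefficient of $\bar u-R$ tends to $1$, and all three statements follow.
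\end{proof}

\subsection*{Paths and labels}
Let $n_i(t)$ be the number of turns $s\le t$ taken by player $i$. An order is the same thing as a lattice path $n(0),\ldots,n(m)$ in $\Z^k$ that starts at $0$ and increases one coordinate by $1$ at each step. Define
\[ h_i(t)=kn_i(t)-t,\qquad \omega_t=h_{\sigma_t}(t),\qquad y_i(t)=kn_i(t)-(k+1)v_i(t). \]
We call $h(t)$ the \emph{height} of the path and $\omega_t$ the \emph{label} of turn $t$. The number $y_i$ changes only on the turns of player $i$. If $\sigma_t=i$, then \eqref{e.rec} gives
\begin{equation}\label{e.y}
e_t=\omega_t-y_i(t-1),\qquad y_i(t)=y_i(t-1)+\frac{e_t}{t+1}.
\end{equation}
In particular $y_i(t)$ is a weighted average of $0$ and the labels of player $i$, so $y$ is bounded whenever the heights are. For bounded heights and $\delta m\le t\le t'$, summation by parts also gives
\begin{equation}\label{e.prod}
\prod_{t<s\le t',\ \sigma_s=i}\rho_s=\frac{r_t}{r_{t'}}+O(1/m).
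\end{equation}

The path \emph{follows} a phase $w$ on an interval of turns if $n_i(t)=\lfloor(t+w_i)/k\rfloor$ there. These numbers sum to $t$. On such an interval player $i$ takes the turns $t\equiv-w_i\pmod k$, and all her labels equal $w_i$.

Let $\Lambda$ be the lattice of integer vectors with sum zero whose coordinates are all congruent modulo $k$. Then $\T=\frac{k-1}{2}\one+\Lambda$, where $\one=(1,\ldots,1)$. Translation by $\Lambda$ preserves phases, fairness and cost.

\begin{lemma}\label{l.round}
Every $p\in H$ is the mean of a random phase $w$ with $|w_i-p_i|\le k$ for all $i$ and $\mathbb E|w-p|^2\le k^3/4$.
\end{lemma}

\begin{proof}
Fix a phase $w^0$. The fractional parts of the coordinates of $(p-w^0)/k$ have an integer sum, so they form a convex combination of $0$--$1$ vectors with that sum. This rounds $(p-w^0)/k$, without bias, to a random integer vector $z$ with sum zero. Take $w=w^0+kz$. Each coordinate has variance at most $k^2/4$.
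\end{proof}

Taking $p\in\T$ shows that fair schedules exist. Every schedule has finite cost, because $w=\bar w$ on its first step. So $J_k<\infty$.

\subsection*{From a schedule to an order}
We first show that a small imbalance can be removed almost for free.

\begin{lemma}\label{l.tune}
Consider a sequence of orders with uniformly bounded heights, each following a phase on $[\alpha m,\beta m]$, where $0<\alpha<\beta<1$ are fixed. Let $z\in\R^k$, and suppose that the numbers $v_i(m)-z_i$ agree up to $o(1)$. By exchanging $o(m)$ disjoint pairs of consecutive turns, we can make them agree up to $O(m^{-2})$ while changing $L$ by $o(1)$.
\end{lemma}

\begin{proof}
Number the players cyclically so that $\sigma_{t+1}=\sigma_t+1$ on the given interval. An \emph{exchange of type $i$} swaps turns $t$ and $t+1$ in this interval, where $\sigma_t=i$. Disjoint exchanges keep the heights bounded, so $v_i(t)=t/(k+1)+O(1)$ throughout. Put
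\[ d_i=m(v_i(m)-z_i),\qquad \phi(s)=\frac{s^{1/k-1}}{k+1}. \]
By \eqref{e.rec} and \eqref{e.prod}, the exchange raises $d_i$ and lowers $d_{i+1}$, each by $\phi(t/m)+O(1/m)$, and fixes the other $d_j$.

Let $\bar d$ be the average of the $d_i$, and let $Q=\sum_i(d_i-\bar d)^2$. Initially $\sqrt Q=o(m)$. Some $i$ has $d_{i+1}-d_i\ge k^{-3/2}\sqrt Q$, and an exchange of that type changes $Q$ by $-2\phi(t/m)(d_{i+1}-d_i)+O(1)$. As long as $Q$ exceeds a suitable constant, this lowers $\sqrt Q$ by a fixed positive amount. So $o(m)$ exchanges, all in the first half of the interval, make $Q=O(1)$.

Now solve the cyclic system $q_i-q_{i-1}=\bar d-d_i$. By adding a constant, we can take the $q_i$ bounded but larger than any prescribed number. Since $\phi$ is continuous, positive and strictly decreasing, we can then write $q_i=N_i\phi(s_i)$, with $N_i$ a bounded positive integer and $s_i$ in a fixed compact subinterval of $(\frac{\alpha+\beta}2,\beta)$. Make $N_i$ exchanges of type $i$ at unused turns $s_im+O(1)$. Afterward the $d_i$ agree up to $O(1/m)$.

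Each exchange alters $e_t$ by $O(1)$ on its own two turns, by $O(1/m)$ for larger $t$, and not at all for smaller $t$. By \eqref{e.loss}, the total change in $L$ is $o(1)$.
\end{proof}

Let $w$ be a fair schedule, and write $\bar w(1)=\frac{k-1}2\one+\lambda$ with $\lambda\in\Lambda$. After translating $w$ by a multiple of $(1-k,1,\ldots,1)$, we may assume that $\lambda_i\equiv-m\pmod k$. After a further translation by an element of $\Lambda\cap k\Z^k$, we may assume that the first phase is a permutation of $(0,\ldots,k-1)$. Only $k$ translates are needed as $m$ varies.

Build a path that follows $w(r_t)$ at turn $t$, with two exceptions. At each jump of $w$, spend a bounded number of steps passing to the new phase. At the end, spend a bounded number of steps to arrive at $n(m)=(m\one+\lambda)/k$. Both are possible because, if we allow a large enough constant number of steps, the destination dominates the starting point in every coordinate.

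This path has bounded heights. On the first step of $w$ it is round robin, so it incurs no loss there and $y(t)$ tends to the first phase. While the path follows any phase, each turn $t$ of player $i$ multiplies $y_i-w_i$ by $\rho_t$. By \eqref{e.prod}, it follows that $y(t)=\bar w(r_t)+o(1)$ uniformly for $t\ge\delta m$. In particular $(k+1)v(m)=kn(m)-y(m)$ has all its coordinates equal up to $o(1)$. By \eqref{e.y} and \eqref{e.loss}, the loss is a Riemann sum, and the substitution $t=r^km$ gives $L\to J(w)/(2k^2)$.

Apply Lemma~\ref{l.tune} with $z=0$. Then all the $u_i$ equal $\bar u+o(1)$. Lemma~\ref{l.mean}(c) shows first that $\bar u=R+O(1)$, so that $v_i(m)-\bar x\to0$, and then that
\[ \min_iu_i=R+\kappa-\frac{J(w)}{2k^2}+o(1). \]
Taking the infimum over $w$, we obtain $E_k(m)\ge R-c_k-o(1)$.

\subsection*{From orders to a schedule}
An arbitrary order need not follow a phase anywhere. The next lemma shows that it gains nothing by this.

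\begin{lemma}\label{l.sort}
Let $z\in\R^k$ and $t_0<t_1$. If $|z|$, $|h(t_0)|$ and $|h(t_1)|$ are at most $K$, then
\[ \sum_{t_0<t\le t_1}(\omega_t-z_{\sigma_t})^2\ge\frac{t_1-t_0}{k}\dist(z,\W)^2-O_K(1). \]
The same holds if the path starts at any integer vector with sum zero.
\end{lemma}

\begin{proof}
The left side is the sum of $(kn-z_i-t)^2$ over pairs $(i,n)$ with $n_i(t_0)<n\le n_i(t_1)$, where $t$ is the turn at which the $i$th coordinate reaches $n$. By the rearrangement inequality, the sum is smallest when the turns are assigned in increasing order of $kn-z_i$, with ties broken by $i$. This assignment is another path from $n(t_0)$ to $n(t_1)$. It merges $k$ progressions of difference $k$, each running from $t_0+O_K(1)$ to $t_1+O_K(1)$, so it is cyclic except for $O_K(1)$ turns at the ends. The labels of $k$ consecutive turns taken by distinct players are distinct modulo $k$ and sum to $\binom k2$, so they form a phase. Hence each full cycle contributes at least $\dist(z,\W)^2$.
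\end{proof}

Take any sequence of orders with $\min_iu_i\ge R-O(1)$. By Lemma~\ref{l.mean}, we have $L=O(1)$ and $u_i=R+O(1)$ for all $i$, and
\begin{equation}\label{e.upper}
\min_iu_i\le R+\kappa-L+o(1).
\end{equation}
Suppose that $2k^2L\to A$ along a subsequence. It remains to prove $A\ge J_k$. We do this by the relaxation method of optimal control \cite{Y}, passing to further subsequences as needed.

\smallskip
\emph{Compactness.} Fix $\delta>0$. If $|e_t|\ge t^{2/3}$ for some $t\ge\delta m$, then Lemma~\ref{l.id} makes $L$ at least of order $m^{1/3}$, which is impossible for large $m$. So \eqref{e.loss} applies, and
\begin{equation}\label{e.energy}
\limsup_{m\to\infty}\frac1m\sum_{t\ge\delta m}r_t^{1-2k}e_t^2\le A.
\end{equation}
Translate the whole path by an integer vector with sum zero so that $h(m)$ is bounded, and define $h$, $\omega$ and $y$ from the translated path. This affects neither $e_t$ nor \eqref{e.y}. Since $v_i(m)=\bar x+o(1)$, we have $y(m)=h(m)+\frac{k-1}2\one+o(1)$.

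By \eqref{e.y}, \eqref{e.energy} and Cauchy--Schwarz, the total variation of $y$ between turns $t,t'\ge\delta m$ is $O_\delta(\sqrt{|t-t'|/m})$. By Arzel\`a--Ascoli, there is a continuous $Y:(0,1]\to\R^k$, locally of bounded variation, such that $y(t)-Y(r_t)\to0$ uniformly for $t\ge\delta m$, for every $\delta$. Moreover $Y(1)\in\T$, and $\sum_{t\ge\delta m}\omega_t^2=O_\delta(m)$.

Next we bound the heights. Suppose that $h_i(t)<-K$, where $K>2k+|h(m)|$. Then player $i$ has a turn $t'>t$, and the least such turn has label $\omega_{t'}=h_i(t)+k-(t'-t)$. Thus $|\omega_{t'}|>K-k$, and both $|h_i(t)|$ and $t'-t$ are at most $|\omega_{t'}|+k$. The coordinates of $h$ sum to zero, so the bound on $\sum\omega_t^2$ gives
\begin{equation}\label{e.heights}
\max_{t\ge\delta m}|h(t)|=O_\delta(\sqrt m),\qquad \#\{t\ge\delta m:|h(t)|>K\}=O_\delta(m/K).
\end{equation}

\smallskip
\emph{The limit.} For a sequence $F_t$, let $[F_t]$ be the measure on $(0,1]$ with mass $r_tF_t/t$ at each point $r_t$. Limits of measures are taken against continuous functions that vanish near $0$. We claim that
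\[ [1_{\sigma_t=i}]\to dr,\qquad [\omega_t1_{\sigma_t=i}]\to d(rY_i),\qquad [\omega_t^2]\to\Pi \]
for some measure $\Pi$. The first limit follows from \eqref{e.heights}, and the third holds along a subsequence. For the second, \eqref{e.y} gives
\begin{align*}
r_ty_i(t)-r_{t-1}y_i(t-1)={}&\frac{r_t}{t}\Big(\omega_t1_{\sigma_t=i}+\big(\tfrac1k-1_{\sigma_t=i}\big)y_i(t-1)\Big)\\
&+O_\delta\big((1+|\omega_t|)/m^2\big),
\end{align*}
and the term involving $y_i$ on the right disappears by the first limit.

Consequently, for any continuous $z:(0,1]\to\R^k$,
\begin{equation}\label{e.Pi}
[(\omega_t-z_{\sigma_t}(r_t))^2]\to\Pi_z:=\Pi-2z\cdot d(rY)+|z|^2\,dr.
\end{equation}
These measures satisfy
\begin{equation}\label{e.two}
\int_0^1r^{-k}\,d\Pi_Y\le A,\qquad \Pi_z\ge\dist(z,\W)^2\,dr.
\end{equation}
The first inequality is \eqref{e.energy}. For constant $z$ the second follows from Lemma~\ref{l.sort}: by \eqref{e.heights}, we can shorten any interval of turns by $O_\delta(m/K)$ so that its end heights are at most $K$, and then let $m\to\infty$ and $K\to\infty$ in that order. Uniform approximation by step functions extends it to continuous $z$.

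\smallskip
\emph{Approximation by schedules.} For an interval $I$ bounded away from $0$, put $p=|I|^{-1}\int_Id(rY)$ and $q=\Pi(I)/|I|$. By \eqref{e.two},
\[ q-2z\cdot p\ge\min_{w\in\W}\big(|w|^2-2z\cdot w\big)\qquad\text{for all }z\in\R^k. \]
By convex duality, $(p,q)$ lies in the closed convex hull of $\{(w,q'):w\in\W,\ q'\ge|w|^2\}$. The convex hull is already closed. Indeed, by Carath\'eodory's theorem we need only combinations of $k+2$ points. In a convergent sequence of these, a phase escaping to infinity has weight $O(|w|^{-2})$, so it can be dropped without changing the limit of the mean. Hence there is a step function $w:I\to\W$ with
\begin{equation}\label{e.chatter}
\int_Iw\,dr=\int_Id(rY),\qquad \int_I|w|^2\,dr\le\Pi(I).
\end{equation}

By \eqref{e.two}, the integral of $\dist(Y,\W)^2r^{-k}$ is finite. So along some sequence $\delta\to0$ there are phases $w^\delta$ with $|w^\delta-Y(\delta)|^2=o(\delta^{k-1})$. Put $w=w^\delta$ on $(0,\delta]$. Cut $(\delta,1]$ into short half-open intervals, and define $w$ on each by \eqref{e.chatter}. Let the mesh tend to zero with $\delta$ fixed. Then \eqref{e.chatter}, \eqref{e.two} and the continuity of $Y$ give
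\[ \int_\delta^1|w-Y|^2\,\frac{dr}{r^k}\le A+o(1),\qquad \bar w(r)=Y(r)+\frac\delta r\,(w^\delta-Y(\delta))+o(1). \]
The second formula is exact at the cut points, and holds uniformly on $[\delta,1]$ by Cauchy--Schwarz. Its middle term has squared norm at most $\delta^{1-k}|w^\delta-Y(\delta)|^2$ in $L^2([\delta,1],r^{-k}dr)$. Letting $\delta\to0$, we obtain schedules $w^{(j)}$ such that
\begin{equation}\label{e.approx}
\bar w^{(j)}\to Y\text{ locally uniformly on }(0,1],\qquad \limsup_jJ(w^{(j)})\le A.
\end{equation}

Finally we make these schedules fair. Let $w=w^{(j)}$, $\tau=Y(1)\in\T$ and $\theta=|\bar w(1)-\tau|$. If $\theta>0$, use Lemma~\ref{l.round} to extend $w$ to $(1,1+\theta]$ with average value $\tau+(\tau-\bar w(1))/\theta$, by phases at bounded distance from $\tau$. Then $\bar w(1+\theta)=\tau$. So $r\mapsto w((1+\theta)r)$ is a fair schedule, of cost $(1+\theta)^{k-1}(J(w)+O(\theta))$. Since $\theta\to0$ as $j\to\infty$, we conclude that $J_k\le A$. Together with \eqref{e.upper}, this proves Theorem~\ref{t.main}. \qed

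\section{The constant and the optimal order}\label{s.const}

\begin{theorem}\label{t.bounds}
For all $k\ge2$,
\[ \frac{(k-1)(k^2-2)}{24k}\le c_k\le\frac{k^2}{24}+\frac k8. \]
\end{theorem}

\begin{proof}
If $w^0\in\W$ and $\tau\in\T$, then the coordinates of $w^0-\tau$ differ pairwise by nonzero integers. Hence $|w^0-\tau|^2\ge S:=k(k^2-1)/12$. The running average of a fair schedule travels from $\W$ to $\T$, and $w-\bar w=r\bar w'$. By Cauchy--Schwarz,
\[ S\le\int_0^1|\bar w'|^2r^{2-k}\,dr\int_0^1r^{k-2}\,dr=\frac{J(w)}{k-1}, \]
which gives the lower bound.

For the upper bound, take $w^0=(0,\ldots,k-1)$ and $\tau=\frac{k-1}2\one$, so that $|w^0-\tau|^2=S$. Let $\delta^{k-1}=1/k$ and
\[ Z(r)=w^0+\frac{kr^{k-1}-1}{k-1}\,(\tau-w^0),\qquad \delta\le r\le1. \]
Put $w=w^0$ on $(0,\delta]$. On each interval of a fine partition of $(\delta,1]$, give $w$ the distribution from Lemma~\ref{l.round} whose mean is the average of $(rZ)'$ on that interval. Then $\bar w=Z$ at the cut points, so $w$ is fair. Letting the mesh tend to zero gives
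\[ J_k\le\int_\delta^1\Big(|rZ'|^2+\frac{k^3}4\Big)\frac{dr}{r^k}=kS+\frac{k^3}{4}. \qedhere \]
\end{proof}

For two players the variational problem can be solved exactly. Let $\sigma^*$ be an order that alternates except that $\sigma^*_t=\sigma^*_{t+1}$ for $t=\lfloor m/4\rfloor$.

\begin{theorem}\label{t.two}
We have $c_2=1/8$, and hence
\[ E_2(m)=\frac{m^2}{3}+\frac m6+\sqrt{\frac{m}{18\pi}}-\frac{7}{24}+o(1). \]
Any orders with $\min(u_1,u_2)\ge E_2(m)-o(1)$ agree with $\sigma^*$, up to the names of the players, in all but $o(m)$ turns.
\end{theorem}

\begin{proof}
A phase has the form $(\frac{1+W}2,\frac{1-W}2)$ with $W$ odd. A schedule is fair when $\bar W(1)$ is even, and $2J=\int_0^1D^2r^{-2}\,dr$, where $D=|W-\bar W|$. The schedule with $W=1$ on $(0,\frac12]$ and $W=-1$ on $(\frac12,1]$ is fair. It has $D=1/r$ on its second step, so its cost is $7/6$.

For an arbitrary schedule, put
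\[ b(r)=1+\dist(\bar W(r),2\Z)\in[1,2],\qquad V(b)=\frac{8-b^3}{3b}. \]
On $[1,2]$ we have $V'=-(b+V/b)$, $V/b\le7/3$ and $V\ge2(2-b)$. Apart from finitely many points, $rb'=\pm D$. We claim that
\[ \Delta:=D^2-r^2\Big(\frac{V(b)}r\Big)'=D^2+V+\Big(b+\frac Vb\Big)rb'\ \ge\ \frac23(2-b)\,|(rb)'|. \]
If $rb'=D$, then $\Delta\ge V+D\ge(2-b)(b+D)$, as required. If $rb'=-D<0$, then $\bar W$ is moving toward the nearest even integer and $W$ lies beyond that integer. So either $D=b$ or $D\ge b+2\ge3$. In both cases
\[ \Delta=(D-b)(D-V/b)\ge\tfrac23(D-b)=\tfrac23|(rb)'|, \]
which proves the claim. Since $b=2$ near $r=0$, integrating $\Delta/r^2$ yields
\begin{equation}\label{e.calib}
2J(w)\ge V(b(1))+\frac23\int_0^1(2-b)\,|(rb)'|\,dr.
\end{equation}
A fair schedule has $V(b(1))=V(1)=7/3$. Thus $J_2=7/6$ and $c_2=\frac7{48}-\frac1{48}=\frac18$. The expansion of $E_2(m)$ follows from Stirling's formula.

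Now consider orders within $o(1)$ of the optimum. It suffices to prove the last assertion along a subsequence of any given subsequence. Construct $A$, $Y$ and $\Pi$ as in \S\ref{s.proof}. By \eqref{e.upper}, we have $A=7/6$. Apply \eqref{e.calib} to the schedules in \eqref{e.approx}: the integral on its right side must tend to $0$. So the limit function $b=1+\dist(Y_1-Y_2,2\Z)$ has $rb(r)$ locally constant wherever $b<2$. Since $b(1)=1$, this forces $b=1/r$ on $[\frac12,1]$. It also forces $b=2$ on $(0,\frac12]$, because once $b$ is below $2$ it can only decrease.

Hence $Y=\bar w^*$ for a schedule $w^*$ of cost $7/6$ whose only jump is by $\pm(1,-1)$, at $r=\frac12$. Since $d(rY)=w^*dr$, we have
\[ \Pi_Y=\big(\Pi-|w^*|^2dr\big)+|w^*-Y|^2\,dr. \]
The first term equals $\Pi_{w^*}$ on each step of $w^*$, so it is nonnegative. The second term already accounts for all of $A$ in \eqref{e.two}, so the first vanishes. Labels are integers, so \eqref{e.Pi} shows that $\omega_t=w^*_{\sigma_t}(r_t)$ for all but $o(m)$ turns. Now $\omega_t\equiv t\pmod2$, and the two coordinates of $w^*$ have opposite parities, which are exchanged at $r=\frac12$. So on these turns $\sigma_t$ is determined by the parity of $t$, with the rule reversed at $t=m/4$.
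\end{proof}

\section{Thue--Morse and snake orders}\label{s.tm}

The \emph{snake} order is $1\,2\cdots k\;k\cdots2\,1\;1\,2\cdots$. The \emph{Thue--Morse} order for two players is $\mathrm{ABBABAAB}\cdots$, obtained from A by repeatedly appending the complement of what has been written. Both keep correcting the advantage of the first player until the end of the game, which is where corrections cost the most.

\begin{corollary}
For every $T$ there is $c>0$ such that, for all large $m$, any order whose last $T$ turns do not form a round robin of the $k$ players satisfies
\[ \min_iu_i\le\bar u\le E_k(m)-c\,m^{1-1/k}. \]
In particular this holds for the snake order and, when $k=2$, for the Thue--Morse order.
\end{corollary}

\begin{proof}
Suppose that $\ell_t(e_t)=0$ for all $t\le T$. Then $v_{\sigma_t}(t-1)=x(t-k)$ for these $t$. For $t\le k$ this says that $\sigma_t$ differs from $\sigma_1,\ldots,\sigma_{t-1}$. For $t>k$ it says, by induction, that $\sigma_t=\sigma_{t-k}$. So the last $T$ turns form a round robin.

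In every other case $\sum_{t\le T}\ell_t(e_t)$ is one of finitely many positive numbers, so $L$ is at least of order $m/\mu(m)$. Now apply Lemma~\ref{l.mean}(a) and Theorem~\ref{t.main}. Any $k+1$ consecutive turns of the snake order contain a repeated pick, as do any five consecutive turns of the Thue--Morse order.
\end{proof}

\section{Strategic play}\label{s.strategic}

Suppose now that there are two players, who know each other's rankings and play a subgame perfect equilibrium. The outcome is found by working backward: \emph{for $t=1,\ldots,m$, the opponent of $\sigma_t$ strikes out her least favorite remaining item, and that item goes to $\sigma_t$}. This rule is due to Kohler and Chandrasekaran \cite{KC} for alternation, and is proved for every order by Kalinowski, Narodytska, Walsh and Xia \cite{KNWX}. Let $u_i^*(\sigma)$ be the resulting expected scores, and let $E^*(m)=\max_\sigma\min_iu_i^*(\sigma)$.

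\begin{theorem}
As $m\to\infty$,
\[ E^*(m)=R_2(m)+o(1)-\begin{cases}1/8&\text{if $m$ is even,}\\ 1/6&\text{if $m$ is odd.}\end{cases} \]
\end{theorem}

\begin{proof}
Striking out is ordinary picking with reversed rankings, in the order $\sigma'$ where $\sigma'_{m+1-t}$ is the opponent of $\sigma_t$. All unstarred quantities below refer to $\sigma'$. Each player receives exactly the items she does not strike out. Writing $h=n_1(m)-n_2(m)$, we get
\[ u_1^*=u_1-\frac{(m+1)h}2,\qquad u_2^*=u_2+\frac{(m+1)h}2. \]

If $h=0$, then $\min_iu^*_i\le R-\frac18+o(1)$ by Theorem~\ref{t.two}. For even $m$ this bound is attained, because the optimal schedule with $\bar W(1)=0$ produces an order with $h=0$.

Suppose instead that $h\ne0$, as it must be for odd $m$, and that $\min_iu_i^*\ge R-O(1)$. The average of the $u_i^*$ is $\bar u$. By Lemma~\ref{l.mean}, both $u_i^*$ equal $R+O(1)$, the integer $h$ is bounded, and $v_i(m)-\bar x=\pm h/2+o(1)$. Part (c) of that lemma gives
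\begin{equation}\label{e.odd}
\bar u=R+\frac1{48}-L-\frac{3h^2}{16}+o(1)\le R-\frac16+o(1).
\end{equation}

For odd $m$, take $(\sigma'_1,\ldots,\sigma'_m)=(1,2,1,2,\ldots,1,2,2)$. Then $h=-1$, $L=o(1)$ and $y(m)\to(1,0)$. Hence
\[ 3(v_1(m)-v_2(m))=2h-y_1(m)+y_2(m)=3h+o(1). \]
Lemma~\ref{l.tune} with $z=(h/2,-h/2)$ makes $u_1^*-u_2^*=o(1)$, while keeping $h=-1$ and $L=o(1)$. This gives equality in \eqref{e.odd}, with both players receiving $\bar u+o(1)$.
\end{proof}

So, up to $o(m)$ exchanges, strategic players should also alternate with a single repeat. When $m$ is even, the repeat comes after the first quarter of the game. When $m$ is odd, the second player takes the last two items.

\end{document}
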